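\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\begin{document}

\title{The Marica--Sch\"onheim inequality holds in every finite lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
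\maketitle

\vspace{-1cm}

\begin{abstract}
The difference $a-b$ of two elements of a finite lattice is the join of the join-irreducible elements that lie below $a$ but not below $b$. In 1996 Lengv\'arszky proved that any $m$ elements have at least $m$ distinct differences if the lattice is distributive, complemented modular, or a partition lattice. We prove this for all finite lattices. Moreover, every subset of a finite lattice has a permutation $\pi$ for which the differences $\pi(a)-a$ are pairwise distinct. The proof combines inclusion matrices, a separate triangular inversion for each subtracted element, and an extremal choice of a nonzero determinant.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $[m]=\{1,\ldots,m\}$. The inequality of Marica and Sch\"onheim~\cite{MS} states that every finite family $\A$ of sets satisfies
\begin{equation}\label{eq:MS}
|\{A\setminus B:A,B\in\A\}|\ge|\A|.
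\end{equation}
It can be deduced quickly from Daykin's inequality~\cite{Daykin}
\[
|\A|\,|\B|\le|\{A\cap B:A\in\A,\ B\in\B\}|\cdot|\{A\cup B:A\in\A,\ B\in\B\}|.
\]
Indeed, let $\B$ consist of the complements of the members of $\A$. The intersections on the right are then the differences of $\A$, and the unions are the complements of these differences. So both factors equal the left side of \eqref{eq:MS}.

Much more is known about \eqref{eq:MS}. Daykin and Lov\'asz~\cite{DL} showed that distinct differences can be assigned to the members of $\A$, one to each. Ahlswede and Daykin~\cite{AD} proved that there are at least $|\A|$ differences $A\setminus B$ with $A\in\A$ and $B\in\B$, provided that each member of $\A$ contains a member of $\B$. Aharoni and Holzman~\cite{AH} described the cases of equality and proved an infinite version.

Lengv\'arszky~\cite{Len} took up the corresponding problem for lattices. Let $L$ be a finite lattice. For $a\in L$, let $J_a$ be the set of join-irreducible elements $j\le a$. Define
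\[
a-b=\bigvee(J_a\setminus J_b),\qquad \A-\B=\{a-b:a\in\A,\ b\in\B\}\qquad(a,b\in L,\ \A,\B\subseteq L).
\]
In a Boolean lattice this is the usual difference. The problem is to decide which finite lattices satisfy
\begin{equation}\label{eq:lattice}
|\A-\A|\ge|\A|\qquad\text{for all }\A\subseteq L.
\end{equation}
Applying \eqref{eq:MS} to the sets $J_a$ is not enough, because different sets $J_a\setminus J_b$ may have the same join. The proof above is not available either, since Daykin's inequality fails in every nondistributive lattice~\cite{Daykin}.

Lengv\'arszky proved \eqref{eq:lattice} for distributive lattices, for complemented modular lattices and for partition lattices. This leaves out, for example, general geometric lattices, and we know of no later progress. We show that no assumption on the lattice is needed.

\begin{theorem}\label{thm:main}
Let $L$ be a finite lattice and let $\A\subseteq L$. There is a permutation $\pi$ of $\A$ such that the elements $\pi(a)-a$, $a\in\A$, are pairwise distinct. In particular, $|\A-\A|\ge|\A|$.
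\end{theorem}

Since $a-b\le a$ and $a-0=a$, every downset $\A$ satisfies $\A-\A=\A$. The bound is therefore attained in every finite lattice, for every value of $|\A|$.

We deduce Theorem~\ref{thm:main} from a statement about closure operators. A \emph{closure operator} on a set $X$ is an inclusion-preserving map $\cl:2^X\to2^X$ such that $Y\subseteq\cl(Y)=\cl(\cl(Y))$ for all $Y\subseteq X$. A set $Y$ is \emph{closed} if $\cl(Y)=Y$. The set $X$ may be infinite.

\begin{theorem}\label{thm:closure}
Let $\cl$ be a closure operator on $X$, let $A_1,\ldots,A_m$ be distinct closed sets, and let $B_j\subseteq A_j$ for $j\in[m]$. There is a permutation $\pi$ of $[m]$ such that, with
\[
D_j=\cl(A_{\pi(j)}\setminus B_j)\qquad(j\in[m]),
\]
the matrix $(\one_{D_j\subseteq A_i})_{i,j\in[m]}$ is nonsingular. In particular, $D_1,\ldots,D_m$ are pairwise distinct.
\end{theorem}

Thus the differences of $m$ flats of a matroid span at least $m$ distinct flats, and the differences of $m$ convex sets have at least $m$ distinct convex hulls. When $\cl$ is the identity, the choice of distinct differences and the use of two families go back to \cite{DL} and \cite{AD}. In that case the nonsingularity also shows that $m$ differences can be told apart by the members that contain them: as $A$ and $B$ range over a finite family $\A$, the subfamily $\{C\in\A:A\subseteq B\cup C\}$ takes at least $|\A|$ values.

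\subsection{Proof sketch}\label{sec:sketch}
To a closed set $D$ we attach the vector $x_D=(\one_{D\subseteq A_i})_{i\in[m]}$. The $m$ vectors $(\one_{A_i\subseteq A_j})_{i\in[m]}$, $j\in[m]$, are linearly independent, so the inequality follows once they are expressed through the vectors of the differences. Huang, Kupavskii and Tian~\cite[Lemma~4.1]{HKT} use this scheme for ordinary differences that lie in a downset $\D$, and bound $|\D|$ from below. Their expression comes from inclusion--exclusion and involves all subsets of the differences.

We may use only the differences themselves. Fix the subtracted set $B$. The main observation is that a closed difference $\cl(A\setminus B)$ lies in a closed set $A'$ if and only if it lies in $\cl(A'\setminus B)$. This permits inversion on the poset of those closed differences that actually occur for this $B$. It follows that every function of $\cl(A_i\setminus B)$ is a combination of their vectors.

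To find the permutation, we choose one difference $D_j$ for each $B_j$ so that the vectors $x_{D_j}$ are independent and, subject to this, the sets $D_j$ are maximal. Maximality allows us to replace the condition $D_j\subseteq A_i$ by the condition $D_j=\cl(A_i\setminus B_j)$ without changing the determinant. Any nonzero term of the new determinant gives $\pi$.

Triangular inversion in inclusion matrices is a classical tool; see Lindstr\"om~\cite{Lindstrom} and Wilf~\cite{Wilf}. The vectors $x_D$ also appear in the lattice form of the Sauer--Shelah--Perles lemma due to Babai and Frankl, see~\cite{CCDFM}. That argument requires a nonvanishing M\"obius function, which is not needed here.

Section~\ref{sec:differences} records the properties of closed differences and passes from lattices to closure operators. In Section~\ref{sec:linear} we obtain the inequality, together with a rank refinement. The permutation is constructed in Section~\ref{sec:permutation}. Section~\ref{sec:limits} gives a condition for strict inequality and shows that two further properties of set differences do not extend.

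\section{Closed differences}\label{sec:differences}
Fix a closure operator $\cl$ on $X$, and write
\[
A-B=\cl(A\setminus B)\qquad(A,B\subseteq X).
\]
If $C$ is closed, then $\cl(Y)\subseteq C$ holds exactly when $Y\subseteq C$.

\begin{lemma}\label{lem:difference}
Let $A,B,C\subseteq X$, where $C$ is closed. The following conditions are equivalent.
\begin{enumerate}
\item $A-B\subseteq C$.
\item $A\subseteq B\cup C$.
\item $A-B\subseteq C-B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (i) gives $A\setminus B\subseteq C$, which is (ii). Condition (ii) gives $A\setminus B\subseteq C\setminus B$, and taking closures gives (iii). Finally, $C-B\subseteq C$ because $C$ is closed, so (iii) implies (i).
\end{proof}

\begin{lemma}\label{lem:lattice}
Let $L$ be a finite lattice, and let $X$ be the set of its join-irreducible elements. Then $\cl(Y)=J_{\bigvee Y}$ defines a closure operator on $X$. The map $a\mapsto J_a$ is a bijection from $L$ to the closed sets, and
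\[
J_a-J_b=J_{a-b}\qquad(a,b\in L).
\]
\end{lemma}
\begin{proof}
The map $\cl$ preserves inclusion, and $Y\subseteq\cl(Y)$. Every element of a finite lattice is the join of the join-irreducible elements below it, so $\bigvee J_a=a$. Hence $a\mapsto J_a$ is injective and $\cl(J_a)=J_a$. Every value of $\cl$ has the form $J_a$, so $\cl$ is idempotent and the sets $J_a$ are exactly the closed sets. The last assertion is the definition of $a-b$.
\end{proof}

\section{Inclusion matrices}\label{sec:linear}
We work over $\mathbb Q$. Let $\cU$ be a finite family of closed sets. For $B\subseteq X$, put
\[
\cU-B=\{U-B:U\in\cU\}.
\]
For closed sets $D$ and $A$, define three vectors indexed by $\cU$:
\begin{equation}\label{eq:vectors}
x_D=(\one_{D\subseteq U})_{U\in\cU},\qquad
y_A=(\one_{U\subseteq A})_{U\in\cU},\qquad
e_{B,D}=(\one_{U-B=D})_{U\in\cU}.
\end{equation}

\begin{lemma}\label{lem:span}
Let $B\subseteq X$.
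\begin{enumerate}
\item\label{item:triangular} For every $D\in\cU-B$ there are integers $c_E$ such that
\begin{equation}\label{eq:triangular}
e_{B,D}=x_D+\sum_{\substack{E\in\cU-B\\ E\supsetneq D}}c_E\,x_E.
\end{equation}
\item\label{item:span} If $A$ is closed and $B\subseteq A$, then $y_A$ is a linear combination of the vectors $x_D$ with $D\in\cU-B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). Write $D=U'-B$ with $U'\in\cU$. For $U\in\cU$, Lemma~\ref{lem:difference} shows that $D\subseteq U$ if and only if $D\subseteq U-B$. Sorting the sets $U$ by the value of $U-B$, we obtain
\[
x_D=e_{B,D}+\sum_{\substack{E\in\cU-B\\ E\supsetneq D}}e_{B,E}.
\]
If $D$ is maximal in $\cU-B$, this is \eqref{eq:triangular}. The general case follows by downward induction on the finite poset $\cU-B$: substitute \eqref{eq:triangular} for each vector $e_{B,E}$ in the sum.

(ii). Since $B\cup A=A$, Lemma~\ref{lem:difference} shows that $U\subseteq A$ if and only if $U-B\subseteq A$. Hence
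\[
y_A=\sum_{\substack{D\in\cU-B\\ D\subseteq A}}e_{B,D},
\]
and (i) applies to each term.
\end{proof}

From now on, let $\A=\{A_1,\ldots,A_m\}$ and $B_1,\ldots,B_m$ be as in Theorem~\ref{thm:closure}. Renumber the pairs $(A_j,B_j)$ so that $A_i\subsetneq A_j$ implies $i<j$. Then the matrix
\begin{equation}\label{eq:Z}
Z=(\one_{A_i\subseteq A_j})_{i,j\in[m]}
\end{equation}
is upper triangular with unit diagonal, and $\det Z=1$.

Take $\cU=\A$. The columns of $Z$ are $y_{A_1},\ldots,y_{A_m}$, so by Lemma~\ref{lem:span}\ref{item:span} the vectors $x_{A_i-B_j}$ span $\mathbb Q^m$. Thus there are at least $m$ distinct sets $A_i-B_j$. With Lemma~\ref{lem:lattice}, this already proves \eqref{eq:lattice} for every finite lattice.

The same argument gives a refinement. For finite families $\cU$ and $\D$, let $W(\cU,\D)$ be the matrix $(\one_{D\subseteq U})_{U\in\cU,\,D\in\D}$, and let $\col W(\cU,\D)$ be its column space. For ordinary differences, $B_j=A_j$ and a downset $\D$, the bound on $|\D|$ below is \cite[Lemma~4.1]{HKT}.

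\begin{proposition}\label{prop:rank}
Let $\cC$ be a finite family of closed sets, none of which is contained in a member of $\A$. Let $\D$ be a finite family of closed sets that contains $U-B_j$ for all $U\in\A\cup\cC$ and $j\in[m]$. Then
\[
|\D|\ge\rank W(\A\cup\cC,\D)=|\A|+\rank W(\cC,\D).
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:span}\ref{item:span} with $\cU=\A\cup\cC$. It places $y_{A_1},\ldots,y_{A_m}$ in $\col W(\cU,\D)$. These vectors vanish on $\cC$, and their restrictions to $\A$ are the columns of $Z$. Hence $\col W(\cU,\D)$ contains every vector supported on $\A$. Restriction to the coordinates in $\cC$ therefore maps $\col W(\cU,\D)$ onto $\col W(\cC,\D)$ with a kernel of dimension $|\A|$.
\end{proof}

\section{Choosing the permutation}\label{sec:permutation}
In this section and the next, the vectors \eqref{eq:vectors} are taken with $\cU=\A$. Put
\[
\mathcal T=(\A-B_1)\times\cdots\times(\A-B_m),
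\]
and order $\mathcal T$ by inclusion in each coordinate. Call a tuple $(D_1,\ldots,D_m)\in\mathcal T$ \emph{regular} if
\[
\det(x_{D_1},\ldots,x_{D_m})\ne0.
\]

\begin{lemma}\label{lem:maximal}
Let $(D_1,\ldots,D_m)$ be maximal among the regular tuples. Then there is a permutation $\pi$ of $[m]$ such that $D_j=A_{\pi(j)}-B_j$ for every $j\in[m]$.
\end{lemma}
\begin{proof}
Let $M$ be the matrix with columns $e_{B_1,D_1},\ldots,e_{B_m,D_m}$. Substitute \eqref{eq:triangular} for each column and expand $\det M$ by multilinearity. One term is $\det(x_{D_1},\ldots,x_{D_m})$. Every other term is a multiple of $\det(x_{E_1},\ldots,x_{E_m})$ for some $(E_1,\ldots,E_m)\in\mathcal T$ strictly above $(D_1,\ldots,D_m)$. By maximality, all these other terms vanish. Hence
\[
\det M=\det(x_{D_1},\ldots,x_{D_m})\ne0.
\]
So there is a permutation $\pi$ with $M_{\pi(j),j}\ne0$ for every $j$. By \eqref{eq:vectors}, this means that $A_{\pi(j)}-B_j=D_j$.
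\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
By Lemma~\ref{lem:span}\ref{item:span}, the $j$th column of $Z$ is a linear combination of the vectors $x_D$ with $D\in\A-B_j$. By multilinearity, $\det Z$ is a linear combination of the determinants $\det(x_{D_1},\ldots,x_{D_m})$ with $(D_1,\ldots,D_m)\in\mathcal T$. Since $\det Z=1$, a regular tuple exists. As $\mathcal T$ is finite, we may choose a maximal one. Lemma~\ref{lem:maximal} gives the permutation, and regularity is the required nonsingularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a_1,\ldots,a_m$ be the given elements of $L$. Apply Theorem~\ref{thm:closure} to the closure operator of Lemma~\ref{lem:lattice}, with $A_j=B_j=J_{a_j}$. The sets $D_j=J_{a_{\pi(j)}-a_j}$ are pairwise distinct, and hence so are the elements $a_{\pi(j)}-a_j$.
\end{proof}

\section{Strict inequality and two examples}\label{sec:limits}
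\subsection{A condition for strict inequality}
Let $O=\cl(\varnothing)$ be the smallest closed set. It always occurs as the difference $A-A$. We show that it can often be avoided. Let $c_k$ be the number of chains consisting of $k$ members of $\A$, and put
\[
\chi(\A)=\sum_{k\ge1}(-1)^{k-1}c_k.
\]
This is the Euler characteristic of the order complex of $\A$.

\begin{proposition}\label{prop:strict}
Let $\A=\{A_1,\ldots,A_m\}$ be a nonempty family of closed sets with $\chi(\A)\ne1$. There is a permutation $\pi$ of $[m]$ such that the sets $A_{\pi(j)}-A_j$ are pairwise distinct and different from $O$. In particular, $\A$ has at least $m+1$ distinct closed differences.
\end{proposition}
\begin{proof}
Take $B_j=A_j$. Write $Z=I+N$, where $N$ is strictly upper triangular, and let $u$ be the all-ones column vector. We have $u^TN^ku=c_{k+1}$ for $k\ge0$, so $u^TZ^{-1}u=\chi(\A)$. Therefore
\begin{equation}\label{eq:euler}
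\det(Z-uu^T)=(1-u^TZ^{-1}u)\det Z=1-\chi(\A)\ne0.
\end{equation}
If $A_i\subseteq A_j$, then $A_i-A_j=O$. Conversely, if $A_i-A_j=O$, then $A_i-A_j\subseteq A_j$, and Lemma~\ref{lem:difference} gives $A_i\subseteq A_j$. The $j$th column of $uu^T-Z$ is thus
\[
u-y_{A_j}=\sum_{\substack{D\in\A-A_j\\ D\ne O}}e_{A_j,D}.
\]
By Lemma~\ref{lem:span}\ref{item:triangular}, it is a linear combination of the vectors $x_D$ with $D\in\A-A_j$ and $D\ne O$. Multilinearity and \eqref{eq:euler} now give a regular tuple with no entry equal to $O$. A maximal regular tuple above it has the same property, and Lemma~\ref{lem:maximal} applies to that tuple.
\end{proof}

An antichain of size $m$ has $\chi=m$. Hence, in any finite lattice, an antichain of size $m\ge2$ has at least $m$ distinct nonzero differences. Any set of $m\ge2$ atoms has exactly $m$.

\subsection{Two properties that do not extend}
For families of sets, the argument in Section~\ref{sec:intro} proves the stronger inequality
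\[
|\A|\,|\B|\le|\A-\B|\,|\B-\A|.
\]
In lattices it can fail by an arbitrarily large factor. Let $L$ consist of $0$, $1$ and $k\ge3$ pairwise incomparable elements between them. Let $\A$ be the set of these $k$ atoms, and let $\B=\{1\}$. Then $\A-\B=\{0\}$ and $\B-\A=\{1\}$, so the two sides are $k$ and $1$.

For sets, \eqref{eq:MS} also holds for infinite families~\cite{AH}. For closed differences it does not. Let $X$ be the set of finite binary strings, and let $\cl(Y)$ consist of all strings that have a prefix in $Y$. For an infinite binary string $\alpha$, let $A_\alpha$ be the set of finite strings that are not prefixes of $\alpha$. The sets $A_\alpha$ are closed and pairwise distinct, and there are uncountably many of them. If $\alpha\ne\beta$, let $\sigma$ be the shortest prefix of $\beta$ that is not a prefix of $\alpha$. Then $A_\alpha\setminus A_\beta$ consists of $\sigma$ and the longer prefixes of $\beta$, so
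\[
A_\alpha-A_\beta=\cl(\{\sigma\}).
\]
Hence this uncountable family has only countably many closed differences.

\section*{Declaration of AI use}
The proofs and the text of this paper were produced by an AI system. They have not been independently checked by a human reader.

\end{document}
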